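\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}_\infty}
\newcommand{\type}{\mathrm{t}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ru}{\mathrm{u}}
\newcommand{\rv}{\mathrm{v}}
\newcommand{\rx}{\mathrm{x}}
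\newcommand{\ra}{\mathrm{a}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\stabto}{\xrightarrow{\mathrm{st}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Real}{Re}

\title{A short proof of the limit theorem for discrete multitype branching processes counted with a characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolesko and Sava-Huss determined the Gaussian fluctuations of a supercritical multitype Galton-Watson process counted with a random characteristic. We give a short and elementary proof of their theorem, under their assumptions and with stable convergence in both regimes. One telescoping sum produces the random centering and writes the remainder as a sum of centered terms. A second one, applied to Fourier transforms, gives the Gaussian limit. We also correct a factor in the critical variance and identify the limit for complex characteristics.
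\end{abstract}

\section{Introduction}

Consider a supercritical Galton-Watson process $(Z_n)_{n\ge0}$ with $J$ types, family tree $\T$ and mean offspring matrix $A$, and let $\rho$ be the Perron root of $A$. Suppose that each individual $u$ carries its own copy $\Phi_u$ of a random function $\Phi$, called a \emph{characteristic}, which assigns a number to every age and type. Adding up these numbers at time $n$ gives the process $Z_n^\Phi$ studied here. It is a Crump-Mode-Jagers (CMJ) process in which all births occur at age one.

To first order, $Z_n^\Phi$ is a multiple of $\rho^nW$, where $W$ is the limit in the theorem of Kesten and Stigum \cite{KS66a}. Laws of large numbers for general CMJ processes are due to Nerman \cite{Nerman} and Jagers \cite{Jagers}. The lower order terms depend on the position of the eigenvalues of $A$ relative to the circle of radius $\sqrt\rho$. This was found in \cite{KS66b} for linear functionals of $Z_n$, and continuous time analogues appear in \cite{Athreya,Janson04}. Fluctuations of single-type CMJ processes were analyzed by Janson \cite{Janson18} and by Iksanov, Kolesko and Meiners \cite{IKM}. Kolesko and Sava-Huss \cite[Theorem 3.5]{KSH} adapted the method of \cite{IKM} to expand $Z_n^\Phi$ down to its Gaussian fluctuations, and they applied the result to urns in \cite{KSHurn}. More recently, characteristics depending on descendants were treated in \cite{BC}. Kolesko, Ko{\l}odziejska and Meiners \cite{KKM} have extended \cite{IKM} to general CMJ processes with finitely many types, working with a matrix-valued Laplace transform and the martingales attached to its characteristic roots.

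The proof in \cite{KSH} splits the fluctuations of $Z_n^{\E\Phi}$ into five pieces. Each piece is rewritten in terms of a centered characteristic, either by a ``star construction'' or by a representation of martingale tails. The martingale central limit theorem is then applied along an enumeration of the Ulam-Harris tree, and two strong laws of large numbers control the conditional variances.

\textbf{Our contribution.} We prove the theorem of \cite{KSH} without these tools. The argument rests on two observations.

The first is that every solution of the deterministic recursion $g(k)=\E\Phi(k)+g(k-1)A$, $k\in\Z$, centers the process. If $L$ is the random offspring matrix, then $\Phi(k)+g(k-1)L-g(k)$ has mean zero, and the two added terms telescope when summed over the generations. Only boundary terms survive. For the solution that is small at $-\infty$ on the scale $\rho^{k/2}$ and has at most critical growth at $+\infty$, the boundary term at infinite depth \emph{is} the random centering in the theorem. Thus one identity replaces the five pieces, the star construction and the representation of martingale tails.

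The second is that a centered sum over the tree can be handled one generation at a time. Given the past, the Fourier transform of the contribution of generation $m$ is an explicit product of $Z_m^1+\dots+Z_m^J$ factors. If $W$ is replaced by its approximation at a fixed time, these products can be exchanged for Gaussian transforms one after another. This gives a Lindeberg theorem with deterministic hypotheses, which covers both regimes. The only fact about the growth of the population that it needs is that $\rho^{-m}Z_m$ converges in mean, and we include the few lines that prove this.

Both devices have classical origins. The first is a martingale-coboundary decomposition in the sense of Gordin \cite{Gordin}, with the recursion playing the role of the Poisson equation \cite{GL}. The second is the usual comparison of conditional Fourier transforms from martingale limit theory \cite[Chapter 3]{HH}; for conditioning on a generation in branching central limit theorems see, for instance, \cite{RSZ}. The idea of passing to centered characteristics comes from \cite{IKM,KSH}, and the characteristic we arrive at equals the sum of those constructed in \cite{KSH}. The Jordan form computation in Lemma \ref{lem:critical} also follows \cite{KSH}. No result of these papers is used. Apart from basic measure theory, we rely only on the Perron-Frobenius theorem, the Jordan form and L\'evy's continuity theorem.

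\textbf{Structure of the paper.} Section \ref{sec:prelim} describes the branching process and the spectrum of $A$. The theorem is stated in Section \ref{sec:char}. Section \ref{sec:aux} contains the two telescoping arguments and the computation of the critical variance. In Section \ref{sec:proof} we deduce the theorem and apply it to linear functionals of $Z_n$.

\section{Preliminaries}\label{sec:prelim}

\textbf{Conventions and notations.} We write $\re_1,\dots,\re_J$ for the standard basis of column vectors and $\|\cdot\|$ for the Hilbert-Schmidt norm. Variances of vectors are taken entrywise, with $\Var[Y]=\E|Y-\E Y|^2$ for complex $Y$. The letter $C$ denotes finite constants that do not depend on the running indices.

The underlying probability space is $(\Omega,\F,\mathbb P)$. Stable convergence $Y_n\stabto Y$, with $Y$ defined on an extension of this space, means that $\E[Hf(Y_n)]\to\E[Hf(Y)]$ for every bounded continuous $f$ and every $\F$-measurable $H$ with $0\le H\le1$. It is preserved when terms tending to $0$ in probability are added to $Y_n$.

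\subsection{Multitype branching processes}

Let $L$ be a random $J\times J$ matrix with entries in $\N_0$, and put $A=\E L$. The vertices $u$ of the Ulam-Harris tree $\U=\bigcup_{m\ge0}\N^m$ carry i.i.d.\ \emph{marks} $(L(u),\Phi_u)$, distributed as $(L,\Phi)$. The characteristic $\Phi$ is specified in Section \ref{sec:char} and may depend on $L$. The tree $\T\subseteq\U$ starts from a root of fixed type. An individual $u$ of type $\type(u)$ has children $u1,u2,\dots$, ordered by type, and the column $L(u)\re_{\type(u)}$ lists how many there are of each type. Sums over $u$ always run over $\T$, and $|u|$ is the generation of $u$. Thus
\begin{equation}\label{eq:Z}
Z_m=\sum_{|u|=m}\re_{\type(u)},\qquad Z_{m+1}=\sum_{|u|=m}L(u)\re_{\type(u)},\qquad \E Z_m=A^mZ_0 .
\end{equation}
Let $\F_m$ be generated by the marks of the vertices of $\U$ with $|u|<m$. The individuals of generation $m$ and their types are $\F_m$-measurable, while their marks are independent of $\F_m$.

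\paragraph{Assumptions.} Throughout the paper we suppose the following.
\begin{enumerate}[(GW1)]
\setlength\itemsep{0em}
\item The spectral radius $\rho$ of $A$ is larger than $1$.
\item $A$ is positively regular, that is, some power of $A$ has only positive entries.
\item $\E\|L\|^2<\infty$.
\end{enumerate}
By the Perron-Frobenius theorem, $\rho^{-m}A^m\to\ru\rv^\top$, where $\ru$ and $\rv$ have positive entries and $\rv^\top\ru=1$. In particular $\E\|Z_m\|\le C\rho^m$.

\textbf{Scores.} A \emph{score} is a square integrable function $\eta$ of the mark, with values in the row vectors $\C^{1\times J}$. We write $\eta(u)$ for its value at the mark of $u$, and
\[
X_m(\eta)=\sum_{|u|=m}\eta(u)\re_{\type(u)} .
\]
If $\eta_0,\eta_1,\dots$ are centered scores, the variables $\ind{u\in\T}\eta_{|u|}(u)\re_{\type(u)}$, $u\in\U$, are pairwise orthogonal. Indeed, given two vertices, one can first integrate out the mark of one whose generation is maximal. Hence
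\begin{equation}\label{eq:L2}
\E\Big|\sum_{m\ge0}X_m(\eta_m)\Big|^2=\sum_{m\ge0}\Var[\eta_m]A^mZ_0\le C\sum_{m\ge0}\rho^m\E\|\eta_m\|^2 ,
\end{equation}
and the sum over $u$ converges unconditionally in $\cL^2$ whenever the right side is finite.

\textbf{Spectral decomposition of the matrix $A$.} For an eigenvalue $\lambda$, let $\pi_\lambda$ be the spectral projection onto its generalized eigenspace, so that $\pi_\lambda(A-\lambda I)^J=0$. Let $\sigma_A^1,\sigma_A^2,\sigma_A^3$ be the sets of eigenvalues with $|\lambda|>\sqrt\rho$, $|\lambda|=\sqrt\rho$ and $|\lambda|<\sqrt\rho$, and put $\pi^{(i)}=\sum_{\lambda\in\sigma_A^i}\pi_\lambda$. These three projections commute with $A$ and add up to $I$. They are real, because each $\sigma_A^i$ is closed under conjugation. For $i=1,2$ the matrix $A_i=A\pi^{(i)}+I-\pi^{(i)}$ is invertible, and $A_i\pi^{(i)}=A\pi^{(i)}$. If $0<\vartheta<\sqrt\rho<\theta<\rho$ are close enough to $\sqrt\rho$, then for all $k\ge0$
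\begin{equation}\label{eq:spec}
\|A^k\|\le C\rho^k,\quad \|A^k\pi^{(3)}\|\le C\vartheta^k,\quad \|A_1^{-k}\pi^{(1)}\|\le C\theta^{-k},\quad \|A_2^{-k}\pi^{(2)}\|\le C\vartheta^{-k}.
\end{equation}

\begin{lemma}\label{lem:W}
The martingale $W_m^{(1)}=A_1^{-m}\pi^{(1)}Z_m$ has an $\cL^2$-limit $W^{(1)}$. Moreover, there is a random variable $W\ge0$ such that $\rho^{-m}Z_m\to W\ru$ almost surely and in $\cL^2$.
\end{lemma}

This is well known. A proof using only \eqref{eq:L2} and \eqref{eq:spec} is given in Section \ref{sec:martingales}.

\section{Branching processes counted with characteristics}\label{sec:char}

\begin{definition}
A \emph{characteristic} is a random function $\Phi:\Z\to\C^{1\times J}$ whose values are scores. The \emph{branching process counted with $\Phi$} is
\[
Z_n^\Phi=\sum_{u\in\T}\Phi_u(n-|u|)\re_{\type(u)}=\sum_{m\ge0}X_m\big(\Phi(n-m)\big),\qquad n\in\N .
\]
\end{definition}

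\paragraph{Assumptions on the characteristic $\Phi$.} Put $\varphi(k)=\E\Phi(k)$. As in \cite{KSH}, we require that for some $0<\vartheta<\sqrt\rho$
\begin{gather}
\sum_{k\in\Z}\|\varphi(k)\|(\rho^{-k}+\vartheta^{-k})<\infty,\tag{CH1}\label{CH1}\\
\sum_{k\in\Z}\|\Var[\Phi(k)]\|\rho^{-k}<\infty.\tag{CH2}\label{CH2}
\end{gather}
Condition \eqref{CH1} remains true when $\vartheta$ is moved closer to $\sqrt\rho$, so we use the same $\vartheta$ here and in \eqref{eq:spec}. The series $Z_n^\varphi$ converges absolutely in $\cL^1$ by \eqref{CH1}, and $Z_n^{\Phi-\varphi}$ converges unconditionally in $\cL^2$ by \eqref{CH2} and \eqref{eq:L2}. Hence $Z_n^\Phi$ is well defined as an unconditional $\cL^1$-limit. By \eqref{eq:spec} and \eqref{CH1}, the series
\[
\rx_i=\sum_{k\in\Z}\varphi(k)\pi^{(i)}A_i^{-k},\qquad i=1,2,
\]
converge absolutely, and $\rx_i=\rx_i\pi^{(i)}$. For $0\le l\le J-1$ define $\sigma_l\ge0$ by
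\begin{equation}\label{eq:sigmal}
\sigma_l^2=\frac{\rho^{-l-1}}{(2l+1)(l!)^2}\sum_{\lambda\in\sigma_A^2}\Var\big[\rx_2\pi_\lambda(A-\lambda I)^lL\big]\ru .
\end{equation}
The theorem describes the remainder
\[
R_n=Z_n^\Phi-\rx_1A_1^nW^{(1)}-\rx_2A_2^nZ_0 .
\]

\begin{theorem}[Kolesko and Sava-Huss]\label{thm:main}
Suppose that (GW1)--(GW3), \eqref{CH1} and \eqref{CH2} hold. Then there is a centered Gaussian variable $G$ with values in $\C=\R^2$, independent of $\F$ and in particular of $W$, with the following properties.
\begin{enumerate}[i)]
\item If $\sigma_0=\dots=\sigma_{J-1}=0$, then
\[
\frac{R_n}{\rho^{n/2}}\stabto\sqrt W\,G,\qquad \E|G|^2=\sigma^2,
\]
with $\sigma\ge0$ given by \eqref{eq:sigma}. When $\sigma=0$, the sequence $R_n/\rho^{n/2}$ is deterministic and tends to $0$.
\item If instead $l$ is the largest index with $\sigma_l\ne0$, then
\[
\frac{R_n}{n^{l+\frac12}\rho^{n/2}}\stabto\sqrt W\,G,\qquad \E|G|^2=\sigma_l^2 .
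\]
\end{enumerate}
For real $\Phi$ the variable $G$ is real, so that $G=\sigma\mathcal N(0,1)$ in case i) and $G=\sigma_l\mathcal N(0,1)$ in case ii).
\end{theorem}

\begin{remark}\label{rem:statement}
The statement differs from the arXiv version of \cite[Theorem 3.5]{KSH} in two necessary corrections. First, the constant \eqref{eq:sigmal} is printed there with $\rho^{-l}$ in place of $\rho^{-l-1}$. This does not change which $\sigma_l$ vanish, but Example \ref{ex} shows that the exponent has to be $-l-1$. Second, the limit is written there with a real normal variable for complex $\Phi$ too, which cannot hold for both $\Phi$ and $\imag\Phi$ unless the limit vanishes. Our proof also computes $\E G^2$, and so determines the law of $G$ in the complex case.

Positive regularity has its usual meaning (GW2), which is what the definition of $W$ in \cite{KSH} requires. The further assumptions made there, that $L$ is not deterministic and has independent columns, are not needed.
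\end{remark}

\section{Auxiliary results}\label{sec:aux}

\subsection{Central limit theorem for centered scores}

For scores $\eta,\eta'$ put $B(\eta,\eta')=\sum_{j=1}^J\ru_j\E[(\eta\re_j)(\eta'\re_j)]$. For centered $\eta$ we have $B(\eta,\bar\eta)=\Var[\eta]\ru$, and this is comparable to $\E\|\eta\|^2$ because all $\ru_j$ are positive.

\begin{proposition}\label{prop:clt}
Let $\eta_{n,m}$, $n\ge1$, $m\ge0$, be centered scores such that, as $n\to\infty$,
\begin{gather}
\sum_{m\ge0}\rho^mB(\eta_{n,m},\bar\eta_{n,m})\to\sigma^2<\infty,\qquad \sum_{m\ge0}\rho^mB(\eta_{n,m},\eta_{n,m})\to\tau,\tag{V}\label{V}\\
\Lambda_n:=\sum_{m\ge0}\rho^m\,\E\big[\|\eta_{n,m}\|^2(1\wedge\|\eta_{n,m}\|)\big]\to0.\tag{L}\label{L}
\end{gather}
Then $S_n:=\sum_{m\ge0}X_m(\eta_{n,m})\stabto\sqrt W\,G$, where $G$ is centered Gaussian, independent of $\F$, with $\E|G|^2=\sigma^2$ and $\E G^2=\tau$. If the scores are real, so is $G$.
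\end{proposition}

\begin{proof}
Since $|\tau|\le\sigma^2$, such a $G$ exists. For real scores $\tau=\sigma^2$, which makes $G$ real. For $z\in\C$, the real scores $\Real(z\eta_{n,m})$ satisfy \eqref{L}, and they satisfy \eqref{V} with both limits equal to $\frac12(|z|^2\sigma^2+\Real(z^2\tau))=\E[(\Real(zG))^2]$. By L\'evy's continuity theorem it is therefore enough to show, for real scores and $0\le H\le1$, that
\begin{equation}\label{eq:goal}
\E\big[He^{\imag S_n}\big]\to\E\big[He^{-\sigma^2W/2}\big].
\end{equation}
As $S_n$ and $W$ are functions of the marks, conditioning on the marks and approximating in $\cL^1$ allows us to assume that $H$ is $\F_q$-measurable for some $q$. Fix $p\ge q$ and put
\[
U_p=\rho^{-p}\rv^\top Z_p\ge0,\qquad \delta_p=\sup_{m\ge p}\E\|\rho^{-m}Z_m-U_p\ru\| .
\]
By Lemma \ref{lem:W}, $U_p\to W$ and $\delta_p\to0$ as $p\to\infty$. We suppress the index $n$ and write $X_m=X_m(\eta_m)$ and $w_m=\rho^m\Var[\eta_m]\ru$.

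\emph{One generation.} A real centered variable $Y$ with variance $s<\infty$ satisfies
\begin{equation}\label{eq:taylor}
\big|\E e^{\imag Y}-e^{-s/2}\big|\le2\,\E\big[Y^2(1\wedge|Y|)\big].
\end{equation}
Indeed, both $|e^{\imag y}-1-\imag y+y^2/2|$ and $f(y^2)$ are at most $y^2(1\wedge|y|)$, where $f(x)=e^{-x/2}-1+x/2$, and $0\le f(s)\le\E f(Y^2)$ by convexity.

Given $\F_m$, the terms of $X_m$ are independent, and $Z_m^j$ of them are distributed as $\eta_m\re_j$. So $\E[e^{\imag X_m}|\F_m]=\prod_j(\E e^{\imag\eta_m\re_j})^{Z_m^j}$. Apply \eqref{eq:taylor} to each factor and use $|\prod a_r-\prod b_r|\le\sum|a_r-b_r|$, valid for numbers in the unit disc. This gives
\[
\big|\E[e^{\imag X_m}|\F_m]-e^{-\Var[\eta_m]Z_m/2}\big|\le C\|Z_m\|\,\E\big[\|\eta_m\|^2(1\wedge\|\eta_m\|)\big].
\]
Since $x\mapsto e^{-x}$ is $1$-Lipschitz on $[0,\infty)$ and $\rho^m\|\Var[\eta_m]\|\le Cw_m$, we also have
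\[
\big|e^{-\Var[\eta_m]Z_m/2}-e^{-w_mU_p/2}\big|\le Cw_m\|\rho^{-m}Z_m-U_p\ru\| .
\]
Taking expectations and summing over $m\ge p$ yields
\begin{equation}\label{eq:onestep}
\sum_{m\ge p}\E\big|\E[e^{\imag X_m}|\F_m]-e^{-w_mU_p/2}\big|\le C\Lambda_n+C\delta_p\sum_{m\ge0}w_m .
\end{equation}

\emph{All generations.} For $M\ge p$ let
\[
T_M=\E\Big[H\exp\Big(\imag\sum_{p\le m<M}X_m-\frac{U_p}2\sum_{m\ge M}w_m\Big)\Big].
\]
The difference $T_{M+1}-T_M$ is the expectation of $e^{\imag X_M}-e^{-w_MU_p/2}$ times an $\F_M$-measurable factor of modulus at most $1$. Hence $|T_{M+1}-T_M|$ is at most the term $m=M$ of \eqref{eq:onestep}. Summing over $M\ge p$, we obtain
\begin{equation}\label{eq:swap}
\Big|\E\big[He^{\imag\sum_{m\ge p}X_m}\big]-\E\big[He^{-\frac12U_p\sum_{m\ge p}w_m}\big]\Big|\le C\Lambda_n+C\delta_p\sum_{m\ge0}w_m .
\end{equation}
The first $p$ generations are negligible. Indeed, $\E\|\eta_{n,m}\|^2\le\varepsilon^2+\Lambda_n/\varepsilon$ for every $0<\varepsilon<1$. So for fixed $m$ we have $w_m\to0$ as $n\to\infty$, and $X_m\to0$ in $\cL^2$ by \eqref{eq:L2}. Now \eqref{eq:swap} gives
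\[
\limsup_{n\to\infty}\big|\E[He^{\imag S_n}]-\E[He^{-\sigma^2U_p/2}]\big|\le C\sigma^2\delta_p ,
\]
and \eqref{eq:goal} follows on letting $p\to\infty$.
\end{proof}

\subsection{From general to centered characteristics}

For $k\in\Z$ define the deterministic row vectors
\[
g(k)=\sum_{s\le k}\varphi(s)A^{k-s}-\rx_1A_1^k,\qquad h(k)=g(k)-\ind{k\ge0}\rx_2A^k ,
\]
where the series converges by \eqref{CH1}. Define also the centered characteristics
\[
\zeta(k)=\Phi(k)-\varphi(k)+h(k-1)(L-A),\qquad \chi(k)=\ind{k\ge1}\rx_2A^{k-1}(L-A).
\]

\begin{lemma}\label{lem:identity}
We have $\sum_{k\in\Z}\rho^{-k}\E\|\zeta(k)\|^2<\infty$ and $\|h(n)\|\le C\vartheta^n$ for $n\ge0$. For every $n\in\N$, almost surely,
\begin{equation}\label{eq:identity}
R_n=Z_n^\zeta+Z_n^\chi+h(n)Z_0 .
\end{equation}
\end{lemma}

\begin{proof}
For $k\ge0$, inserting the series for $\rx_1$ and $\rx_2$ gives
\[
h(k)=\sum_{s\le k}\varphi(s)A^{k-s}\pi^{(3)}-\sum_{s>k}\varphi(s)\big(A_1^{k-s}\pi^{(1)}+A_2^{k-s}\pi^{(2)}\big).
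\]
By \eqref{eq:spec}, the matrix multiplying $\varphi(s)$ has norm at most $C\vartheta^{k-s}$ in both sums. So $\|h(k)\|\le C\vartheta^k$ by \eqref{CH1}. For $k\to-\infty$, \eqref{CH1} gives
\begin{equation}\label{eq:left}
\|g(k)+\rx_1A_1^k\|\le C\rho^k\sum_{s\le k}\|\varphi(s)\|\rho^{-s}=o(\rho^k),
\end{equation}
so $\|h(k)\|=\|g(k)\|\le C\theta^k$ for $k<0$. Since $\vartheta^2<\rho<\theta^2$, the series $\sum_k\rho^{-k}\|h(k)\|^2$ converges. Together with \eqref{CH2} and (GW3), this proves the bound on $\zeta$.

Since $\rx_1A_1^{k-1}A=\rx_1A_1^k$, we have $g(k)=\varphi(k)+g(k-1)A$ for all $k\in\Z$. Therefore
\[
\zeta(k)+\chi(k)=\Phi(k)+g(k-1)L-g(k).
\]
Take $k=n-m$ and sum over generation $m$. By \eqref{eq:Z}, the last two terms contribute $g(n-m-1)Z_{m+1}-g(n-m)Z_m$. The sum over $m<M$ telescopes:
\[
\sum_{m<M}X_m\big(\zeta(n-m)+\chi(n-m)\big)=\sum_{m<M}X_m\big(\Phi(n-m)\big)+g(n-M)Z_M-g(n)Z_0 .
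\]
Let $M\to\infty$ with $n$ fixed. The two sums converge in $\cL^1$ to $Z_n^\zeta+Z_n^\chi$ and $Z_n^\Phi$. By \eqref{eq:left} and Lemma \ref{lem:W},
\[
g(n-M)Z_M=-\rx_1A_1^nW_M^{(1)}+o(\rho^{-M})Z_M\to-\rx_1A_1^nW^{(1)}\quad\text{in }\cL^1 .
\]
As $g(n)Z_0=\rx_2A_2^nZ_0+h(n)Z_0$, this is \eqref{eq:identity}.
\end{proof}

\subsection{Associated martingales}\label{sec:martingales}

\begin{proof}[Proof of Lemma \ref{lem:W}]
Let $\Delta_m=Z_{m+1}-AZ_m$. Applying \eqref{eq:L2} to the rows of $L-A$ gives $\E\|\Delta_m\|^2\le C\rho^m$. So $W_{m+1}^{(1)}-W_m^{(1)}=A_1^{-m-1}\pi^{(1)}\Delta_m$ has $\cL^2$-norm at most $C(\sqrt\rho/\theta)^m$, which is summable. Next,
\[
\rho^{-m}Z_m=(A/\rho)^mZ_0+\sum_{k<m}(A/\rho)^{m-1-k}\rho^{-k-1}\Delta_k ,
\]
and $\sum_k\rho^{-k}\|\Delta_k\|$ belongs to $\cL^2$. By dominated convergence, $\rho^{-m}Z_m\to W\ru$ almost surely and in $\cL^2$, where $W=\rv^\top(Z_0+\sum_k\rho^{-k-1}\Delta_k)$. Finally, $W\ge0$ because $Z_m\ge0$.
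\end{proof}

It remains to treat $Z_n^\chi$, the contribution of the eigenvalues on the critical circle. In the next proof, $\lambda$ and $\mu$ range over $\sigma_A^2$.

\begin{lemma}\label{lem:critical}
If all $\sigma_l$ vanish, then $\chi=0$ almost surely. Otherwise, let $l$ be the largest index with $\sigma_l\ne0$. Then $n^{-l-1/2}\rho^{-n/2}Z_n^\chi\stabto\sqrt W\,G$, where $G$ is centered Gaussian, independent of $\F$, with $\E|G|^2=\sigma_l^2$. If $\Phi$ is real, so is $G$.
\end{lemma}

\begin{proof}
Put $Y_{\lambda,i}=\rx_2\pi_\lambda(A-\lambda I)^i(L-A)$. By \eqref{eq:sigmal}, $\sigma_i=0$ if and only if $Y_{\lambda,i}=0$ almost surely for all $\lambda$. The binomial theorem gives
\[
\chi(k+1)=\sum_\lambda\sum_{i=0}^{J-1}\binom ki\lambda^{k-i}Y_{\lambda,i},\qquad k\ge0,
\]
which proves the first claim. In the second case the terms with $i>l$ vanish. With $Y_\lambda=Y_{\lambda,l}$, $\omega_\lambda=\lambda/\sqrt\rho$ and $0^0=1$, we get
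\begin{equation}\label{eq:jordan}
\rho^{-k/2}\chi(k+1)=\frac{k^l}{l!}\sum_\lambda\omega_\lambda^k\lambda^{-l}Y_\lambda+O\big((k+1)^{l-1}\|L-A\|\big),
\end{equation}
where the implied constant is deterministic.

We apply Proposition \ref{prop:clt} to $\eta_{n,m}=n^{-l-1/2}\rho^{-n/2}\chi(n-m)$. These scores vanish for $m\ge n$, and they are real if $\Phi$ is. For $m<n$ and $k=n-1-m$, the score $\rho^{m/2}\eta_{n,m}$ equals $\rho^{-1/2}n^{-l-1/2}$ times \eqref{eq:jordan}. In particular $\rho^{m/2}\|\eta_{n,m}\|\le Cn^{-1/2}\|L-A\|$, so by dominated convergence
\[
\Lambda_n\le C\,\E\big[\|L-A\|^2\big(1\wedge n^{-1/2}\|L-A\|\big)\big]\to0 .
\]
Moreover,
\[
\sum_{m\ge0}\rho^mB(\eta_{n,m},\bar\eta_{n,m})=\frac1{\rho\,(l!)^2}\sum_{\lambda,\mu}\frac{B(Y_\lambda,\bar Y_\mu)}{(\lambda\bar\mu)^l}\cdot\frac1{n^{2l+1}}\sum_{k=0}^{n-1}k^{2l}(\omega_\lambda\bar\omega_\mu)^k+o(1).
\]
For $|\omega|=1$, the average $n^{-2l-1}\sum_{k<n}k^{2l}\omega^k$ tends to $1/(2l+1)$ if $\omega=1$, and to $0$ otherwise, by summation by parts. So only the terms $\mu=\lambda$ survive, and since $|\lambda|^2=\rho$ the limit is $\sigma_l^2$. In the same computation without conjugation, only the terms $\mu=\bar\lambda$ survive. This gives the second limit in \eqref{V}, with
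\[
\tau=\frac{\rho^{-l-1}}{(2l+1)(l!)^2}\sum_\lambda B(Y_\lambda,Y_{\bar\lambda}).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:clt} to $\eta_{n,m}=\rho^{-n/2}\zeta(n-m)$. These scores are real if $\Phi$ is. By Lemma \ref{lem:identity}, $\sum_k\rho^{-k}\E\|\zeta(k)\|^2<\infty$. Substituting $k=n-m$, we see that \eqref{V} holds with
\begin{equation}\label{eq:sigma}
\sigma^2=\sum_{k\in\Z}\rho^{-k}\Var[\zeta(k)]\ru,\qquad \tau=\sum_{k\in\Z}\rho^{-k}B\big(\zeta(k),\zeta(k)\big),
\end{equation}
and that, by dominated convergence,
\[
\Lambda_n=\sum_{k\le n}\rho^{-k}\E\big[\|\zeta(k)\|^2\big(1\wedge\rho^{-n/2}\|\zeta(k)\|\big)\big]\to0 .
\]
Hence $\rho^{-n/2}Z_n^\zeta\stabto\sqrt W\,G$ with $\E|G|^2=\sigma^2$. We now use \eqref{eq:identity}, in which $h(n)Z_0=O(\vartheta^n)=o(\rho^{n/2})$.

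In case i), $Z_n^\chi=0$ by Lemma \ref{lem:critical}, so $\rho^{-n/2}R_n\stabto\sqrt W\,G$. If $\sigma=0$, then also $\zeta=0$ almost surely, and $R_n=h(n)Z_0$ is deterministic.

In case ii), $Z_n^\zeta+h(n)Z_0$ has $\cL^2$-norm $O(\rho^{n/2})$ by \eqref{eq:L2}. It is negligible on the scale $n^{l+1/2}\rho^{n/2}$, so the claim follows from Lemma \ref{lem:critical}.
\end{proof}

\subsection{Application}

For a row vector $\ra$, the choice $\Phi(k)=\ra\ind{k=0}$ gives $Z_n^\Phi=\ra Z_n$, the functional studied in \cite{KS66b}. Here $\rx_i=\ra\pi^{(i)}$, while $h(k)=\ra A^k\pi^{(3)}$ for $k\ge0$ and $h(k)=-\ra A_1^k\pi^{(1)}$ for $k<0$. So \eqref{eq:sigma} becomes
\[
\sigma^2=\sum_{k\ge0}\rho^{-k-1}\Var\big[\ra A^k\pi^{(3)}L\big]\ru+\sum_{k\ge1}\rho^{k-1}\Var\big[\ra A_1^{-k}\pi^{(1)}L\big]\ru .
\]
The following special case confirms the power of $\rho$ in \eqref{eq:sigmal}.

\begin{example}\label{ex}
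Let $J=2$. Every individual has four children, and each child independently has the type of its parent with probability $3/4$. Then
\[
A=\begin{pmatrix}3&1\\1&3\end{pmatrix},\qquad \rho=4,\qquad \sigma_A^2=\{2\},\qquad \ru=(\tfrac12,\tfrac12)^\top,\qquad W=1 .
\]
For $\ra=(1,-1)$ we have $\rx_1=0$, $\rx_2=\ra$ and $R_n=\ra Z_n-2^n\ra Z_0$. Since $\Var[\ra L]=(3,3)$, formula \eqref{eq:sigmal} gives $\sigma_0^2=3/4$ and $\sigma_1=0$.

This can be checked directly. Given $\F_m$, the variable $\ra Z_{m+1}$ has mean $2\ra Z_m$ and variance $3\cdot4^m$. Thus $\E R_{m+1}^2=4\E R_m^2+3\cdot4^m$, and $\E R_n^2=\frac34n4^n$. By Fatou's lemma, a limit in law of $R_n/\sqrt{n4^n}$ has second moment at most $3/4$. This rules out the value $\sigma_0^2=3$ that the factor $\rho^{-l}$ would give.
\end{example}

\end{document}
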